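\documentclass[reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\let\Im\undefined
\let\Re\undefined
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{A Short Proof of Poisson Level Statistics\\ for Random Operators on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aizenman and Warzel proved that the rescaled eigenvalues of the Anderson model on finite regular trees converge to a Poisson process, even at energies where the infinite tree has absolutely continuous spectrum. Their theorem assumes that the finite-volume Lyapunov exponents are equicontinuous in the energy. We give a short proof which also removes this assumption. Eigenvalues are counted through the signs of Green functions, which reduces the problem to one estimate at one real energy. That estimate follows from the inequalities of Jensen and Chebyshev, once a Cauchy component has been split off the law of the Green function.
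\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

For random Schr\"odinger operators on $\mathbb{Z}^d$, Poisson statistics of the energy levels is known as a consequence of localization \cite{Min}. On the infinite regular tree, weak disorder leaves absolutely continuous spectrum \cite{Kle}. Nevertheless, Aizenman and Warzel \cite{AW} found that the levels of finite trees are Poissonian in that regime too. They explained this by the weight of the boundary: seen from a typical vertex, a large finite tree looks like the \emph{canopy graph}. Later results for regular graphs \cite{Gei} and for higher-rank potentials on trees \cite{Nar} rely on strong localization, and we know of no other proof of the theorem of \cite{AW}.

As in \cite{AW}, we show that removing the root hardly affects the levels in a microscopic window, and then apply the bounds of Wegner and Minami to the independent branches. The argument is shortened in three places.
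\begin{enumerate}
\item The number of eigenvalues below $t$ is the number of vertices whose forward Green function at $t$ is negative. This formula gives both the decoupling of the branches and the limiting intensity.
\item The Green function between the root and a vertex near the boundary only has to be $o(\mathrm{volume}^{-1/2})$ in probability, at one energy. Chebyshev's inequality suffices for this, and no decay estimate for fractional moments is needed.
\item The Lyapunov exponent is estimated directly at that real energy. We use neither the infinite regular tree nor boundary values of its resolvent, and so need no continuity in the energy.
\end{enumerate}

\subsection{The operator and the result}

Fix $K\ge2$. Let $\T_L$ be the tree of depth $L$ with root $0$ in which every vertex other than a leaf has $K$ children. It has $n_L=(K^{L+1}-1)/(K-1)$ vertices. The \emph{height} of $x$ is $L-\dist(0,x)$. On $\ell^2(\T_L)$ we consider
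\begin{equation}
H_L=A+V+B .
\end{equation}
Here $A$ is the adjacency operator, $V$ multiplies by independent identically distributed variables $\omega_x$, and $B$ multiplies by a fixed $b\in\R$ on the leaves and by zero elsewhere. Our only hypothesis is the first one of \cite{AW}.
\begin{enumerate}
\item[] {\bf Assumption A1:} The $\omega_x$ have a bounded density $\varrho$, and $\E|\omega_x|^\tau<\infty$ for some $\tau>0$.
\end{enumerate}
With $E_j$ the eigenvalues of $H_L$, counted with multiplicity, set
\begin{equation}
\mu_L^E=\sum_j\delta_{\,n_L(E_j-E)} .
\end{equation}

\begin{theorem}[Poisson statistics]\label{thm:main}
Assume {\bf A1}. For Lebesgue almost every $E\in\R$, the point process $\mu_L^E$ converges in distribution, as $L\to\infty$, to the Poisson process whose intensity is $d_{\mathcal C}(E)$ times Lebesgue measure.
\end{theorem}

The convergence refers to the vague topology, and $d_{\mathcal C}$ is defined below. Theorem~1.1 of \cite{AW} is the same statement for almost every $E$ in an interval on which the functions $E\mapsto\E\log|\langle\delta_0,(H_L-E)^{-1}\delta_0\rangle|$ are equicontinuous (their Assumption {\bf A2}).

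\subsection{The canopy density of states}

Identify each $\T_L$ with one of the $K$ branches of $\T_{L+1}$. The union of these trees is the canopy graph $\mathcal C$, and $H_{\mathcal C}=A+V+B$ is defined on it as before. Let $x_h\in\mathcal C$ be the root of $\T_h$, and write $P_I$ for spectral projections. The canopy density of states measure is
\begin{equation}\label{eq:nu}
\nu(I)=\frac{K-1}{K}\sum_{h\ge0}K^{-h}\,\E\langle\delta_{x_h},P_I(H_{\mathcal C})\delta_{x_h}\rangle .
\end{equation}
The averaged eigenvalue distributions $n_L^{-1}\,\E\Tr P_{\,\cdot\,}(H_L)$ converge weakly to $\nu$, which has a bounded density. Appendix~\ref{app:dos} gives the routine verification. We put $\mathcal N(t)=\nu((-\infty,t))$ and $d_{\mathcal C}=\mathcal N'$.

\section{A criterion for Poisson statistics}

\subsection{The Wegner and Minami bounds}

\begin{proposition}[\cite{Weg,Min,CGK}]
Let $N(I)=\Tr P_I(H_L)$. For Borel sets $I$ and intervals $J$,
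\begin{align}
\E N(I)&\le\|\varrho\|_\infty\, n_L|I|,\label{eq:W}\\
\E\big[N(J)(N(J)-1)\big]&\le\big(\|\varrho\|_\infty\, n_L|J|\big)^2.\label{eq:M}
\end{align}
\end{proposition}

\begin{proof}
We recall the derivation in \cite{CGK}. Let $\sigma_y$ be the spectral measure of $\delta_y$. Spectral averaging \cite{SW} states that $\int\sigma_y(I)\,d\omega_y\le|I|$. Summing over $y$ gives \eqref{eq:W}, for any finite graph. Let $N^{(y)}(J)$ be the eigenvalue count after deletion of $y$, which does not depend on $\omega_y$. Interlacing gives $N(J)(N(J)-1)\le\sum_y\sigma_y(J)N^{(y)}(J)$. Now average over $\omega_y$ and apply \eqref{eq:W} to $N^{(y)}$.
\end{proof}

\subsection{Green functions and eigenvalue counting}

A fixed $t\in\R$ is almost surely not an eigenvalue of $H_L$ or of its restriction to any set of vertices. Write $G(x,y;t)=\langle\delta_x,(H_L-t)^{-1}\delta_y\rangle$ and $\Gamma_L(t)=G(0,0;t)$. Let $\Gamma(x;t)$ be the diagonal Green function at $x$ of the restriction of $H_L$ to $x$ and its descendants. If $x$ has height $h$, this is a copy of $\Gamma_h(t)$. The Schur complement formula gives
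\begin{gather}
\Gamma_\ell(t)^{-1}=\omega_0-t-\Sigma_\ell(t),\qquad
\Sigma_\ell(t)=\sum_{j=1}^K\Gamma_{\ell-1}^{(j)}(t)\qquad(\ell\ge1),\label{eq:rec}\\
|G(0,y;t)|=\prod_{x\in[0,y]}|\Gamma(x;t)|.\label{eq:prod}
\end{gather}
Here the superscripts label independent copies, and $[0,y]$ is the path from $0$ to $y$.

Gaussian elimination from the leaves to the root makes $H_L-t$ congruent to the diagonal matrix with entries $1/\Gamma(x;t)$. By Sylvester's law of inertia, the number of eigenvalues below $t$ is therefore
\begin{equation}\label{eq:count}
N_L(t)=\sum_{x\in\T_L}\one\{\Gamma(x;t)<0\}.
\end{equation}
This form of Sturm's theorem is well known \cite{DR,MD,JT}.

When the energy argument is omitted it equals $E$. Constants may depend on $K,b,\varrho$ and $E$, but not on $L$.

\begin{lemma}\label{lem:apriori}
Let $g=(\omega-a-g_1-\dots-g_r)^{-1}$, where $a$ is a constant and $\omega$ has density $\varrho$ and is independent of the complex random vector $(g_1,\dots,g_r)$. Then $\Prob(|g|>s)\le2\|\varrho\|_\infty/s$. If moreover $r\le K+1$, $|a|\le|E|+|b|$, and each $g_j$ obeys this tail bound for $s\ge1$, then $\E(\log|g|)^2\le C$.
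\end{lemma}

\begin{proof}
The event $|g|>s$ confines $\omega$ to an interval of length $2/s$. Since $|g|^{-1}\le|\omega|+|a|+\sum_j|g_j|$, both $|g|$ and $|g|^{-1}$ have bounded moments of order $\min\{\tau,1/2\}$.
\end{proof}

By the Schur formula, the lemma applies to every diagonal Green function at $E$ of a restriction of $H_L$. In particular, these Green functions and their reciprocals are uniformly bounded in probability.

\subsection{The criterion}

The hypothesis of the next theorem is the one-energy case of the negligibility condition in \cite[Sect.~2.2]{AW}.

\begin{theorem}\label{thm:crit}
Suppose that $\mathcal N$ is differentiable at $E$ and that
\begin{equation}\label{eq:negl}
n_L^{-1}\,\Gamma_L'(E)\to0\quad\text{in probability}.
\end{equation}
Then $\mu_L^E$ converges in distribution to the Poisson process of intensity $\mathcal N'(E)$.
\end{theorem}

\begin{proof}
\emph{Signs.} Let $\eta_L=O(K^{-L})$ be real. The representation $\Gamma_L(t)=\sum_jw_j/(E_j-t)$, with $w_j\ge0$, gives
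\[
|\Gamma_L(E+\eta_L)-\Gamma_L(E)|\le|\eta_L|\,\Gamma_L'(E)\Big(1+\frac{|\eta_L|}{\dist(E+\eta_L,\spec H_L)}\Big).
\]
The bracket is bounded in probability by \eqref{eq:W}, so the left side tends to zero in probability. Since $1/\Gamma_L(E)$ is bounded in probability,
\begin{equation}\label{eq:sign}
\Prob\big(\Gamma_L(E+\eta_L)\text{ and }\Gamma_L(E)\text{ have different signs}\big)\to0 .
\end{equation}

\emph{Intensity.} Put $\pi_\ell(t)=\Prob(\Gamma_\ell(t)<0)$. By \eqref{eq:count}, $\E N_L(t)=\sum_{\ell\le L}K^{L-\ell}\pi_\ell(t)$. Dividing by $n_L$ and passing to the limit gives $\mathcal N(t)=\frac{K-1}K\sum_{\ell\ge0}K^{-\ell}\pi_\ell(t)$. Hence
\[
\E N_L(t)=\frac{K^{L+1}}{K-1}\,\mathcal N(t)-\sum_{m\ge1}K^{-m}\pi_{L+m}(t).
\]
Let $J=[a,a')$, and subtract this identity at $t=E+a/n_L$ from the same identity at $t'=E+a'/n_L$. For each fixed $m$, \eqref{eq:sign} gives $\pi_{L+m}(t')-\pi_{L+m}(t)\to0$. By dominated convergence,
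\begin{equation}\label{eq:mean}
\E\mu_L^E(J)\to\mathcal N'(E)\,|J| .
\end{equation}

\emph{Decoupling.} Fix $k\ge1$. Let $\mu^{(1)},\dots,\mu^{(K^k)}$ be the eigenvalue processes of the subtrees rooted at depth $k$, centered at $E$ and magnified by $n_L$. They are independent and identically distributed. By \eqref{eq:count},
\[
\mu_L^E(J)-\sum_i\mu^{(i)}(J)=\sum_{\dist(0,x)<k}\big(\one\{\Gamma(x;t')<0\}-\one\{\Gamma(x;t)<0\}\big).
\]
The number of terms on the right is fixed, and each tends to zero in $L^1$ by \eqref{eq:sign}.

Let $f\ge0$ be a finite linear combination of indicators of such intervals $J$, and put $\Lambda=\mathcal N'(E)\int(1-e^{-f(s)})\,ds$. The last display and \eqref{eq:mean} imply
\[
\E e^{-\mu_L^E(f)}=\big(\E e^{-\mu^{(1)}(f)}\big)^{K^k}+o(1),\qquad
\E\mu^{(1)}(1-e^{-f})\to K^{-k}\Lambda .
\]
For $s_1,\dots,s_N\in[0,1]$ one has $0\le\prod_i(1-s_i)-1+\sum_is_i\le N(N-1)/2$. Together with \eqref{eq:M} for $H_{L-k}$ and $n_{L-k}\le K^{-k}n_L$, this gives
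\[
\limsup_{L\to\infty}\big|\E e^{-\mu^{(1)}(f)}-1+K^{-k}\Lambda\big|\le C_fK^{-2k}.
\]
Letting $L\to\infty$ and then $k\to\infty$, we obtain $\E e^{-\mu_L^E(f)}\to e^{-\Lambda}$. By uniform approximation and \eqref{eq:W}, this extends to continuous $f\ge0$ of compact support. Convergence of these Laplace functionals is equivalent to convergence in distribution \cite{Kal}.
\end{proof}

\section{Decay of the Green function}

Fix a bounded Borel version of $\varrho$, and define
\begin{equation}
Z=\big\{t\in\R:\ \E\varrho\big(t+\Sigma_\ell(t)\big)=0\ \text{ for all }\ell\ge1\big\}.
\end{equation}
This Borel set carries no eigenvalues (Lemma~\ref{lem:Z}). Outside it we have the following estimate.

\begin{theorem}\label{thm:decay}
Let $E\notin Z$, and let $y\in\T_L$ have a fixed height $h$. Then $n_L\,G(0,y;E)^2\to0$ in probability as $L\to\infty$.
\end{theorem}

\subsection{A Cauchy component}

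For $\Im w\ge0$, let $\kappa_w$ be the law of $\Re w+\xi\Im w$, where $\xi$ is a standard Cauchy variable. For real $w$ it is a point mass.

\begin{lemma}\label{lem:cauchy}
If $E\notin Z$, there are $m\ge1$ and $\varepsilon\in(0,1)$ such that the law of $\Gamma_m$ is at least $\varepsilon\kappa_i$.
\end{lemma}

\begin{proof}
Choose $\ell\ge1$ with $\E\varrho(E+\Sigma_\ell)>0$. By \eqref{eq:rec}, $1/\Gamma_\ell$ has the density $s\mapsto\E\varrho(s+E+\Sigma_\ell)$. As $\Sigma_\ell$ has a density, this is a convolution of a bounded function with an integrable one, and hence continuous. It is positive at $0$. So, for some $c,R>0$, the density $q$ of $\Gamma_\ell$ satisfies $q(s)\ge c/s^2$ for $|s|\ge R$. Restricting the convolution integral to those $u$ with $R\le|u|\le2R$ and $us\le0$, we find
\[
(q*q)(s)=\int q(u)\,q(s-u)\,du\ge\frac{c^2}{4R\,(|s|+2R)^2}\ge\frac{c'}{1+s^2}\qquad(s\in\R).
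\]
A lower bound of the last form survives, with a smaller constant, convolution with any probability measure. Since $K\ge2$, \eqref{eq:rec} shows that the law of $1/\Gamma_{\ell+1}$ is at least $\varepsilon\kappa_i$ for some $\varepsilon\in(0,1)$. Finally, $\kappa_i$ is invariant under $s\mapsto1/s$.
\end{proof}

We use this component to build a complex solution of the recursion at the same real energy. Let $W_m=i$ with probability $\varepsilon$. Otherwise let $W_m$ be real, with law $(\mathrm{Law}(\Gamma_m)-\varepsilon\kappa_i)/(1-\varepsilon)$. For $\ell>m$ define
\begin{equation}\label{eq:Wrec}
W_\ell=\Big(\omega-E-\sum_{j=1}^KW_{\ell-1}^{(j)}\Big)^{-1},
\end{equation}
where $\omega$ has density $\varrho$ and all variables on the right are independent. Then $\Im W_\ell\ge0$. Since $\Prob(|W_m|>s)\le\Prob(|\Gamma_m|>s)$ for $s\ge1$, Lemma~\ref{lem:apriori} gives $\sup_{\ell>m}\E(\log|W_\ell|)^2<\infty$.

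Recall three properties of Cauchy laws: $\kappa_w*\kappa_{w'}=\kappa_{w+w'}$; for real $a\ne w$, the map $s\mapsto(a-s)^{-1}$ sends $\kappa_w$ to $\kappa_{1/(a-w)}$; and $\int\log|s|\,\kappa_w(ds)=\log|w|$. The identity $\mathrm{Law}(\Gamma_\ell)=\E\,\kappa_{W_\ell}$ holds for $\ell=m$ by construction. The first two properties propagate it to all $\ell\ge m$, as in \cite[Appendix]{MD}. The third then gives
\begin{equation}\label{eq:same}
\E\log|\Gamma_\ell|=\E\log|W_\ell|\qquad(\ell\ge m).
\end{equation}

\subsection{The Lyapunov exponent}

The next proof adapts the strict Jensen inequality of Aizenman, Sims and Warzel \cite{ASW} to $W_\ell$.

\begin{lemma}\label{lem:lyap}
If $E\notin Z$, then $\displaystyle\limsup_{L\to\infty}\frac1L\sum_{\ell=0}^L\E\log(K\Gamma_\ell^2)<0$.
\end{lemma}

\begin{proof}
Put $Y_\ell=\Im W_\ell$. Taking imaginary parts in \eqref{eq:Wrec} gives
\begin{equation}\label{eq:Y}
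Y_\ell=|W_\ell|^2\sum_jY_{\ell-1}^{(j)} .
\end{equation}
Thus the event $A_\ell=\{Y_\ell>0\}$ has probability $1-(1-\varepsilon)^{K^{\ell-m}}$, which increases to $1$.

We first find $\delta>0$ such that
\begin{equation}\label{eq:spread}
\Prob\big(|\log Y_\ell-u|\le\delta\big)\le\tfrac14\qquad\text{for all }u\in\R,\ \ell>m .
\end{equation}
Given the $W^{(j)}_{\ell-1}$, we have $Y_\ell=s/D$ and $D=|W_\ell|^{-2}=(\omega-r)^2+s^2$, with $r$ and $s$ fixed. Choose $R$ so that the unconditional probability of $D>R$ is at most $1/8$ for all $\ell>m$. If $D\le R$ and $|\log Y_\ell-u|\le\delta$, then $D$ lies in a given interval of length at most $2\delta R$. This confines $\omega$ to a set of measure at most $2\sqrt{2\delta R}$. A small $\delta$ therefore gives \eqref{eq:spread}.

Let $a_\ell=\E[\log Y_\ell\mid A_\ell]$. Then $a_m=0$, and $\sup_\ell a_\ell<\infty$ because $Y_\ell\le|W_\ell|$. Condition on the set $S=\{j:Y_\ell^{(j)}>0\}$. The $Y^{(j)}_\ell$ with $j\in S$ are then independent, each with the law of $Y_\ell$ given $A_\ell$. If $S$ is not empty, $\E[\log\sum_jY_\ell^{(j)}\mid S]\ge a_\ell$. By \eqref{eq:Y} and induction, every $a_\ell$ is finite.

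If $S=\{1,\dots,K\}$ we can do better. The inequality of the arithmetic and geometric means, applied after replacing $y_1$ and $y_2$ by their average, reads
\[
\log\sum_{j=1}^Ky_j\ge\log K+\frac1K\sum_{j=1}^K\log y_j+\frac2K\log\cosh\frac{\log y_1-\log y_2}{2}.
\]
Once $\Prob(A_\ell)\ge1/2$, \eqref{eq:spread} shows that $|\log Y_\ell^{(1)}-\log Y_\ell^{(2)}|>\delta$ with conditional probability at least $1/2$. For this $S$ we thus have
\[
\E\Big[\log\sum_jY_\ell^{(j)}\,\Big|\,S\Big]\ge a_\ell+\log K+c,\qquad c=\frac1K\log\cosh\frac\delta2>0 .
\]
The probability of this $S$ tends to $1$, and $\log|W_\ell|$ is bounded in $L^2$. Hence \eqref{eq:Y} yields
\[
a_{\ell+1}-a_\ell\ge\E\log\big(K|W_{\ell+1}|^2\big)+c-o(1)\qquad(\ell\to\infty).
\]
Sum over $\ell$, and use the upper bound on $a_\ell$ and \eqref{eq:same}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:decay}}

Let $y=y_h,y_{h+1},\dots,y_L=0$ be the path from $y$ to the root, and put $X_k=\log(K\,\Gamma(y_k)^2)$. By Lemma~\ref{lem:apriori}, the $X_k$ have uniformly bounded variances.

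For $j<k$, the vertex $y_k$ has $K^{k-j}$ descendants $x$ of height $j$. The variables $\log(K\,\Gamma(x)^2)$ attached to them are independent, and by symmetry each has the same covariance with $X_k$. Replacing $X_j$ by their average and using the Cauchy--Schwarz inequality, we get
\[
|\Cov(X_j,X_k)|\le CK^{-(k-j)/2}.
\]
So $\sum_{k=h}^LX_k$ has variance $O(L)$. By Lemma~\ref{lem:lyap}, its mean is at most $-cL$ for some $c>0$ and all large $L$. By Chebyshev's inequality it tends to $-\infty$ in probability. This proves the theorem, since \eqref{eq:prod} gives $K^LG(0,y)^2=K^{h-1}\exp\sum_{k=h}^LX_k$.\qed

\section{Proof of the Poisson limit}

\subsection{The root is negligible}

\begin{theorem}\label{thm:negl}
Condition \eqref{eq:negl} holds at every $E\notin Z$.
\end{theorem}

\begin{proof}
Write $n=n_L$. Since $\Gamma_L'=\sum_yG(0,y)^2$,
\[
\frac{\Gamma_L'}{1+\Gamma_L^2}=\sum_y\theta_y,\qquad\theta_y=\frac{G(0,y)^2}{1+\Gamma_L^2}.
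\]
The Schur formula at $y$ gives
\[
G(y,y)=\frac1{\omega_y-\alpha_y},\qquad G(0,y)=\frac{u_y}{\omega_y-\alpha_y},\qquad\Gamma_L=\beta_y+\frac{u_y^2}{\omega_y-\alpha_y},
\]
where $\alpha_y,\beta_y,u_y$ are real and do not depend on $\omega_y$. The substitution $\omega_y\mapsto\Gamma_L$ shows that $\int\theta_y\,d\omega_y\le\pi$. Also
\[
\int\min\{n,\theta_y\}\,d\omega_y\le\int\min\{n,u_y^2/s^2\}\,ds=4\sqrt n\,|u_y| .
\]
Combining the two bounds,
\begin{equation}\label{eq:last}
\E\min\Big\{1,\frac1n\sum_y\theta_y\Big\}\le\frac1n\sum_y\E\min\{n,\theta_y\}\le\frac{4\|\varrho\|_\infty}{n}\sum_y\E\min\{1,\sqrt n\,|u_y|\}.
\end{equation}
For $y$ of fixed height $h$, the variable $\sqrt n\,u_y=\sqrt n\,G(0,y)/G(y,y)$ tends to zero in probability, by Theorem~\ref{thm:decay} and Lemma~\ref{lem:apriori}. Its law is the same for all vertices of that height, and there are at most $K^{-h}n$ of them. By dominated convergence in $h$, the right side of \eqref{eq:last} tends to zero. As $1+\Gamma_L^2$ is bounded in probability, \eqref{eq:negl} follows.
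\end{proof}

\subsection{The remaining energies}

\begin{lemma}\label{lem:Z}
For every $L\ge1$, almost surely $H_L$ has no eigenvalue in $Z$.
\end{lemma}

\begin{proof}
The rational function $\phi(t)=t+\Sigma_L(t)$ does not depend on $\omega_0$ and increases between its poles. An eigenvalue of $H_L$ is either an eigenvalue of one of the $K$ branches or a solution of $\phi(t)=\omega_0$. Given the branches, the probability of a solution in $Z$ is at most
\[
\int_Z\varrho(\phi(t))\,\phi'(t)\,dt .
\]
This vanishes almost surely, because $\E\int_Z\varrho(\phi(t))\,dt=0$ by the definition of $Z$. For $L\ge2$, the branches have no eigenvalue in $Z$ by induction. For $L=1$, the branch eigenvalues $t=\omega_j+b$ are almost surely not eigenvalues of $H_1$, since there $\det(H_1-t)=-\prod_{j'\ne j}(\omega_{j'}-\omega_j)$, the product being over the other leaves.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

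If $E\notin Z$ and $\mathcal N$ is differentiable at $E$, the claim follows from Theorems~\ref{thm:crit} and~\ref{thm:negl}. This covers almost every $E\notin Z$.

Almost every $E\in Z$ is a Lebesgue density point of $Z$. Lemma~\ref{lem:Z} and \eqref{eq:W} give, for every open interval $J$,
\[
n_L^{-1}\,\E\Tr P_J(H_L)\le\|\varrho\|_\infty|J\setminus Z|,\qquad\text{and hence}\qquad\nu(J)\le\|\varrho\|_\infty|J\setminus Z| .
\]
At a density point $E$, the first bound shows that $\E\mu_L^E(I)\to0$ for every bounded interval $I$. The second shows that $d_{\mathcal C}(E)=0$. So $\mu_L^E$ converges to the empty process, which is the Poisson process of intensity $d_{\mathcal C}(E)$.\qed

\appendix

\section{Convergence of the mean density of states}\label{app:dos}

Regard $H_L$ as an operator on $\ell^2(\mathcal C)$ which vanishes outside $\T_L$. Finitely supported vectors form a core for $H_{\mathcal C}$, and on each of them $H_L$ eventually agrees with $H_{\mathcal C}$. Hence $H_L\to H_{\mathcal C}$ in the strong resolvent sense. For bounded continuous $F$, symmetry and dominated convergence give
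\[
\frac1{n_L}\E\Tr F(H_L)=\sum_{h=0}^L\frac{K^{L-h}}{n_L}\,\E\langle\delta_{x_h},F(H_L)\delta_{x_h}\rangle\ \longrightarrow\ \int F\,d\nu .
\]
By \eqref{eq:W}, $\nu$ has a density bounded by $\|\varrho\|_\infty$. In particular, $n_L^{-1}\E N_L(t)\to\mathcal N(t)$ for every $t$.

\section{Discussion}

In \cite{AW}, Assumption {\bf A2} transfers a bound on the Lyapunov exponent from the infinite tree, where the Green function has an imaginary part, to finite trees at real energy, where it has none. Here the imaginary part is supplied by the disorder, through Lemma~\ref{lem:cauchy}.

Representing Cauchy variables by complex numbers goes back to Lloyd \cite{Llo}. The projection from complex to real solutions of the tree recursion appears in the work of Miller and Derrida \cite{MD}, and was used recently by Drogin and Smart \cite{DS}. Splitting a law along a minorization is a standard device for Markov chains \cite{Num}. We have not seen the two combined to lift a given real solution to a complex one. The covariance bound in the proof of Theorem~\ref{thm:decay} is an elementary relative of the correlation decay for factors of i.i.d.\ on trees \cite{BSV}.

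Our argument concerns the level statistics only. We do not address the other results of \cite{AW}, such as pure point spectrum for $H_{\mathcal C}$, which is proved there under {\bf A2}.

\end{document}
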